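\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\va}{\bm{a}}\newcommand{\vc}{\bm{c}}\newcommand{\ve}{\bm{e}}
\newcommand{\vg}{\bm{g}}\newcommand{\vn}{\bm{n}}\newcommand{\vp}{\bm{p}}
\newcommand{\vq}{\bm{q}}\newcommand{\vu}{\bm{u}}\newcommand{\vw}{\bm{w}}
\newcommand{\vx}{\bm{x}}\newcommand{\vy}{\bm{y}}\newcommand{\vz}{\bm{z}}
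\newcommand{\zero}{\bm{0}}
\newcommand{\mA}{\mathbf{A}}\newcommand{\mC}{\mathbf{C}}\newcommand{\mI}{\mathbf{I}}
\newcommand{\mM}{\mathbf{M}}\newcommand{\mQ}{\mathbf{Q}}\newcommand{\mU}{\mathbf{U}}
\newcommand{\mV}{\mathbf{V}}\newcommand{\mZ}{\mathbf{Z}}

\title{Expected Variational Inequalities by Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang et al.\ (2025) proved that expected variational inequalities (EVIs) with linear deviations can be solved to exponentially small error in polynomial time, given a membership oracle. Their proof runs a generalized ellipsoid against hope over the intractable set of linear endomorphisms, and it optimizes over the feasible set inside every iteration. We give a short proof that does neither. We look for a distribution under which the operator, plus a normal vector, is orthogonal in expectation to every affine vector field. The ordinary ellipsoid method on a ball finds one, and each cut comes from a binary search along the solutions of a linear system. The proof includes finite precision. It imports only the volume bound of the ellipsoid method and polynomial-time linear programming.
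\end{abstract}

\section{Introduction}

Given a convex compact set $\cX\subseteq\R^d$ and an operator $F:\cX\to\R^d$ with $\norm{F(\vx)}\le B$, a \emph{variational inequality (VI)} asks for $\vx\in\cX$ with $\ip{F(\vx),\vz-\vx}\ge0$ for all $\vz\in\cX$. Nash equilibria are a special case, so one does not expect an efficient general algorithm. \citet{EVI} proposed the following relaxation, modeled on correlated equilibria.

\begin{definition}\label{def:evi}
Let $\Phi$ be a set of maps from $\cX$ to $\cX$. A distribution $\mu$ on $\cX$ is an \emph{$\eps$-approximate $\Phi$-EVI solution} if
\[
  \E_{\vx\sim\mu}\ip{F(\vx),\phi(\vx)-\vx}\ge-\eps\qquad\forall\phi\in\Phi .
\]
\end{definition}

Their main result is that linear deviations are tractable for every bounded $F$. We state it for affine deviations, which include the linear ones. The input model is recalled in Section~\ref{sec:prel}.

\begin{theorem}[{\citealp[Theorem 4.1]{EVI}}]\label{th:main}
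Suppose that every $\phi\in\Phi$ is affine. Given a membership oracle for $\cX$, an $\eps$-approximate $\Phi$-EVI solution can be computed in time $\poly(d,\log(B/\eps))$.
\end{theorem}

The known proof searches the set of affine endomorphisms of $\cX$ for a profitable deviation. Even membership in that set is intractable, and the proof gets around this with three results of \citet{DFFPS}:
\begin{itemize}
\item the set of endomorphisms contains a ball and is contained in another;
\item a \emph{semi-separation oracle} either finds a fixed point of a candidate map or separates the map from the endomorphisms, by solving convex programs over $\cX$;
\item \emph{ellipsoid against hope} still works with this oracle, if one maintains an outer approximation of the endomorphisms (a \emph{shell set}) and finally solves a game against it.
\end{itemize}
This leads to our question.
\begin{quote}\centering
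\emph{Can Theorem~\ref{th:main} be proved without searching over endomorphisms\\ and without optimizing over $\cX$?}
\end{quote}

\subsection{Our contribution: a proof by continuation}

We show that it can. A point $\vx$ solves the VI exactly when $F(\vx)+\vn=\zero$ for some outward normal $\vn$ of $\cX$ at $\vx$. We relax this equation, asking for a distribution over such pairs $(\vx,\vn)$ with
\begin{equation}\label{eq:ideal}
  \E\,\ip{F(\vx)+\vn,\;v(\vx)}=0\qquad\text{for every affine map } v:\R^d\to\R^d .
\end{equation}
Any such distribution solves the EVI: take $v(\vx)=\phi(\vx)-\vx$ and note that $\ip{\vn,\phi(\vx)-\vx}\le0$.

The test maps in \eqref{eq:ideal} form a vector space, so there is no hard set to separate from. The ellipsoid method only needs, for each $v$, one pair with $\ip{F(\vx)+\vn,v(\vx)}\ge0$. To find it, put the origin in the interior of $\cX$ and follow the solution of the linear system
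\[
  v(\vx)=\tau\vx
\]
as $\tau$ decreases from $\infty$ to $0$. The solution starts at the origin. If it stays in $\cX$, it ends at a zero of $v$, and $\vn=\zero$ works. Otherwise it crosses the boundary at a point where $v(\vx)$ is a positive multiple of $\vx$. An outward normal there has positive inner product with $\vx$, so a long enough normal works. Any crossing will do, so binary search suffices even if the path crosses many times.

Section~\ref{sec:main} is this argument with error terms. Table~\ref{tab} compares it with the earlier proof.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.7cm}p{6.3cm}p{5.6cm}}
\textbf{Step} & \textbf{Earlier proof} & \textbf{This paper}\\ \toprule
Search space & Affine endomorphisms of $\cX$ & The unit ball\\[2pt]
One iteration & Quadratic and linear optimization over $\cX$, each an inner cutting-plane run & Binary search over linear systems, then one separating hyperplane\\[2pt]
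Cuts & Two kinds, with a shell set & One kind\\[2pt]
Recovering $\mu$ & A min-max problem over the shell set & One explicit linear program\\[2pt]
Finite precision & Separate weak versions of the lemmas & Part of the proof\\ \bottomrule
\end{tabular}
\caption{The two proofs of Theorem~\ref{th:main}.}\label{tab}
\end{table}

\subsection{Further related work}

Running the ellipsoid method on an infeasible system and then mixing the answers is the idea of \citet{PR}, generalized by \citet{FP}; see also the accuracy certificates of \citet{NOR} and the account of \citet{Farina}. Our outer loop is the most basic case of that idea, and we claim no novelty for it. Later versions of the framework \citep{Frontier,DFZ} keep the semi-separation oracle.

The closest recent work concerns linear swap regret. \citet{Response} avoid semi-separation by controlling the entire matrix of correlations between losses and actions, so that endomorphisms enter only through a norm bound. Lemma~\ref{lem:cert} uses this idea of theirs, with normal vectors in place of their best responses. Their algorithm solves a bilinear game over $\cX$ in each round. \citet{FarinaPerdomo} also avoid semi-separation, through multicalibration, and call an EVI solver in each round. Both papers prove regret bounds, which give running times polynomial in $1/\eps$ rather than in $\log(1/\eps)$.

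Following the solutions of $v(\vx)=\tau\vx$ is the continuation method of \citet{LS}, in the form due to \citet{Schaefer}. We use the idea but none of their theorems. Adding a normal direction to a loss to enforce a constraint is familiar from online learning \citep{CO,Mhammedi}. To our knowledge, the new ingredient is Lemma~\ref{lem:search}, which combines these two ideas to answer every affine map by binary search.

\section{Preliminaries}\label{sec:prel}

\paragraph{Notation} The norm $\norm{\cdot}$ is Euclidean for vectors and Frobenius for matrices, and $\ip{\cdot,\cdot}$ is the corresponding inner product. We write $\cB_r(\vx)$ for the closed ball of radius $r$ about $\vx$, and $\ve_1,\dots,\ve_d$ for the standard basis. We set $\hat\vx:=(\vx,1)\in\R^{d+1}$ and $m:=d(d+1)$, and identify $\R^{d\times(d+1)}$ with $\R^m$.

\paragraph{Input model} We make the assumptions of \citet{EVI}: $F$ can be evaluated in polynomial time, and $\cX$ lies in $\cB_R(\zero)$ with $R\le\poly(d)$ and contains a unit ball of its affine hull. As usual for membership oracles, that ball is given. All inputs, queries and values of $F$ are rational, and we count bit operations. After a change of coordinates (Appendix~\ref{app:normal}), we may assume that
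\begin{equation}\label{eq:normal}
  \cB_1(\zero)\subseteq\cX\subseteq\cB_R(\zero),\qquad \norm{F(\vx)}\le1\quad\forall\vx\in\cX,\qquad 0<\eps\le1 .
\end{equation}
It then suffices to achieve time $\poly(d,\log(R/\eps))$.

Besides testing membership, we need an approximate separating hyperplane.

\begin{lemma}\label{lem:sep}
Given $\sigma\in(0,1)$ and $\vq\notin\cX$ with $\norm{\vq}\le2R$, one can compute $\vw$ such that
\[
  \ip{\vw,\vq}=1\qquad\text{and}\qquad\ip{\vw,\vz}\le1+\sigma\quad\forall\vz\in\cX,
\]
in time polynomial in the bit length of $\vq$, $\sigma$ and $R$. In particular, $\norm{\vw}\le2$ by \eqref{eq:normal}.
\end{lemma}

With a separation oracle this is one call and a rescaling. With a membership oracle it is the standard reduction from separation to membership \citep[Chapter 4]{GLS}, which \citet{EVI} also take as given. Appendix~\ref{app:sep} proves it directly, again by binary search, so that our algorithm contains no second run of the ellipsoid method.

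\subsection{The ellipsoid method}

We use the central-cut ellipsoid method \citep[Theorem 3.2.1]{GLS} in the following form.

\begin{fact}\label{fact:ell}
Given $m\ge2$ and $r\in(0,1)$, the ellipsoid method proposes points $\vu_1,\dots,\vu_T\in\cB_1(\zero)\subseteq\R^m$ of bit length $\poly(m,\log(1/r))$, where $T=O(m^2\log(m/r))$. After each $\vu_t$ it receives an arbitrary nonzero rational vector $\va_t$. At the end, the set
\[
  \{\vu\in\cB_1(\zero):\ip{\va_t,\vu}\le\ip{\va_t,\vu_t}\text{ for all }t\}
\]
contains no ball of radius $r$. The running time is polynomial in $m$, $\log(1/r)$ and the bit length of the $\va_t$.
\end{fact}

This is the usual volume bound: the final ellipsoid contains the displayed set and has smaller volume than a ball of radius $r$. (A center $\vu$ outside the unit ball is cut with $\va=\vu$ and is not proposed.) We also use that an explicit rational linear program can be solved in polynomial time \citep{Khachiyan}.

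\section{Efficient Computation by Continuation}\label{sec:main}

We first make \eqref{eq:ideal} approximate and finite-dimensional.

\begin{definition}
A vector $\vn$ is a \emph{$\delta$-normal} at $\vx\in\cX$ if $\ip{\vn,\vz-\vx}\le\delta$ for all $\vz\in\cX$. For such a pair, let
\[
  \mA(\vx,\vn):=(F(\vx)+\vn)\,\hat\vx^\top\in\R^{d\times(d+1)} .
\]
\end{definition}

Every affine map has the form $\vx\mapsto\mU\hat\vx$, and $\ip{\mA(\vx,\vn),\mU}=\ip{F(\vx)+\vn,\mU\hat\vx}$. Thus \eqref{eq:ideal} says that the matrices $\mA(\vx,\vn)$ average to zero. A small average is enough.

\begin{lemma}\label{lem:cert}
For $t=1,\dots,T$, let $\vn_t$ be a $\delta$-normal at $\vx_t\in\cX$. Let $\bm\lambda$ be a probability vector such that all entries of $\mZ:=\sum_t\lambda_t\mA(\vx_t,\vn_t)$ lie in $[-\eta,\eta]$. Then every affine $\phi:\cX\to\cX$ satisfies
\[
  \sum_t\lambda_t\ip{F(\vx_t),\phi(\vx_t)-\vx_t}\ge-3Rm\eta-\delta .
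\]
\end{lemma}

\begin{proof}
Write $\phi(\vx)-\vx=\mV\hat\vx$. The columns of $\mV$ are $\phi(\ve_i)-\phi(\zero)-\ve_i$ for $i=1,\dots,d$, and $\phi(\zero)$. Since $\zero,\ve_i\in\cX$, the entries of $\mV$ are at most $3R$ in absolute value. The left-hand side equals
\[
  \ip{\mZ,\mV}-\sum_t\lambda_t\ip{\vn_t,\phi(\vx_t)-\vx_t}.
\]
The first term is at least $-3Rm\eta$. The sum is at most $\delta$, because $\phi(\vx_t)\in\cX$.
\end{proof}

Deviations play no further role. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:search}
Given $\delta\in(0,1]$ and $\mU\in\R^{d\times(d+1)}$ with $\norm{\mU}\le1$, one can compute $\vx\in\cX$ and a $\delta$-normal $\vn$ at $\vx$ such that
\[
  \norm{\vn}\le4R\qquad\text{and}\qquad\ip{\mA(\vx,\vn),\mU}\ge-\delta,
\]
in time polynomial in the bit length of $\mU$, $\delta$ and $R$.
\end{lemma}

\begin{proof}
Write $v(\vx):=\mU\hat\vx=\mM\vx+\vc$. Let $D$ be $\lceil5R^2/\delta\rceil$ times the product of the denominators of the entries of $\mM$. For $k=0,\dots,2D$, put $\tau_k:=(2k+1)/(2D)$. The integer matrix $2D(\tau_k\mI-\mM)$ is congruent to $\mI$ modulo $2$, so its determinant is nonzero. Hence there is a unique $\vy_k$ with
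\[
  v(\vy_k)=\tau_k\vy_k .
\]
The last of these points satisfies $2\norm{\vy_{2D}}\le\norm{v(\vy_{2D})}\le\norm{\vy_{2D}}+1$, so $\vy_{2D}\in\cB_1(\zero)\subseteq\cX$.

If $\vy_0\in\cX$, return $\vx:=\vy_0$ and $\vn:=\zero$. Then $\ip{F(\vx),v(\vx)}\ge-\tau_0R\ge-\delta$, as required.

Otherwise, binary search finds $k$ with $\vy_k\notin\cX$ and $\vy_{k+1}\in\cX$. Bisect the segment between these two points to get $\vx\in\cX$ and $\vq\notin\cX$ with $\norm{\vx-\vq}\le\sigma:=\delta/(6R)$. Write $\vx=(1-\alpha)\vy_k+\alpha\vy_{k+1}$. Since $v$ is affine, $v(\vx)=\tau_k\vx+(\alpha/D)\vy_{k+1}$, and therefore
\begin{equation}\label{eq:radial}
  \norm{v(\vx)-\tau_k\vx}\le R/D .
\end{equation}
Take $\vw$ from Lemma~\ref{lem:sep} for $\vq$ and $\sigma$, and return $\vx$ with $\vn:=2R\vw$. Then $\norm{\vn}\le4R$ and $\ip{\vw,\vx}\ge1-2\sigma\ge1/2$. For $\vz\in\cX$ we have $\ip{\vn,\vz-\vx}\le2R\cdot3\sigma=\delta$, so $\vn$ is a $\delta$-normal. The vector $\vg:=F(\vx)+\vn$ satisfies $\ip{\vg,\vx}\ge-R+R=0$ and $\norm{\vg}\le5R$. By \eqref{eq:radial},
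\[
  \ip{\mA(\vx,\vn),\mU}=\ip{\vg,v(\vx)}\ge\tau_k\ip{\vg,\vx}-5R^2/D\ge-\delta .
\]

The integer $D$ has polynomial bit length, so the first search solves polynomially many linear systems of polynomial size. Their solutions have polynomial bit length, so the second search also takes polynomially many steps.
\end{proof}

It remains to feed these answers to the ellipsoid method.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $\delta:=\eps/(13Rm)$ and $r:=\delta/(8R^2)$. Run the method of Fact~\ref{fact:ell}, and answer each proposal $\mU_t$ with the matrix $\mA_t:=\mA(\vx_t,\vn_t)$ from Lemma~\ref{lem:search}. Stop early if $\mA_t=\zero$. For every $t$,
\[
  \ip{\mA_t,\mU_t}\ge-\delta\qquad\text{and}\qquad\norm{\mA_t}\le5R\sqrt{R^2+1}\le8R^2 .
\]

Let $\mZ$ be the point of least norm in the convex hull of the $\mA_t$. We claim that $\norm{\mZ}\le4\delta$. This is clear if we stopped early, so suppose that the run was completed and $\norm{\mZ}>4\delta$. Minimality gives $\ip{\mA_t,\mZ}\ge\norm{\mZ}^2$ for all $t$. Hence $\mC:=-\mZ/(2\norm{\mZ})$ satisfies $\ip{\mA_t,\mC}<-2\delta$. Every $\mU\in\cB_r(\mC)$ then lies in the unit ball and satisfies
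\[
  \ip{\mA_t,\mU}<-2\delta+8R^2r=-\delta\le\ip{\mA_t,\mU_t}\qquad\forall t .
\]
This contradicts Fact~\ref{fact:ell} and proves the claim.

Consequently, there is a probability vector $\bm\lambda$ such that all entries of $\sum_t\lambda_t\mA_t$ lie in $[-4\delta,4\delta]$. Find one by linear programming, and output the distribution that puts mass $\lambda_t$ on $\vx_t$. By Lemma~\ref{lem:cert}, its error against every affine endomorphism is at most $12Rm\delta+\delta\le\eps$.

There are $O(d^4\log(dR/\eps))$ rounds, and each proposal has bit length $\poly(d,\log(R/\eps))$. So each round, and the final linear program, takes time $\poly(d,\log(R/\eps))$.
\end{proof}

\section{Conclusions and Future Research}

Theorem~\ref{th:main} follows from one run of the ordinary ellipsoid method and one linear program. The algorithm is deterministic, and each round evaluates $F$ once and computes at most one separating hyperplane for $\cX$. All its cuts are matrices of rank one, which the outer loop does not exploit. It would be interesting to know whether this structure allows fewer rounds, or a simple explicit rule for updating the weights.

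\appendix

\section{Additional Preliminaries}\label{app:normal}

We justify \eqref{eq:normal}. Let $\vx_0$ be the center of the given ball. Apply Gram--Schmidt to a basis of the directions of its affine hull, and scale the vectors by powers of two. This gives a rational matrix $\mQ$ with orthogonal columns whose lengths lie in $[1/2,1]$. Define
\[
  \cX':=\{\vy:\vx_0+\mQ\vy\in\cX\},\qquad F'(\vy):=\mQ^\top F(\vx_0+\mQ\vy)/B .
\]
Then $\cB_1(\zero)\subseteq\cX'\subseteq\cB_{4R}(\zero)$ and $\norm{F'(\vy)}\le1$. An affine endomorphism $\phi$ of $\cX$ induces an affine endomorphism $\phi'$ of $\cX'$ through $\vx_0+\mQ\phi'(\vy)=\phi(\vx_0+\mQ\vy)$. For $\vx=\vx_0+\mQ\vy$,
\[
  \ip{F(\vx),\phi(\vx)-\vx}=B\,\ip{F'(\vy),\phi'(\vy)-\vy}.
\]
So it suffices to solve the new instance with error $\min\{1,\eps/B\}$.

\section{Omitted Proofs}\label{app:sep}

We prove Lemma~\ref{lem:sep} by estimating a subgradient with finite differences. This follows \citet{LSV}, with a binary search in place of their random perturbation. A reader who grants the standard equivalence of oracles can skip it.

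\begin{proof}[Proof of Lemma~\ref{lem:sep}]
The gauge $\gamma(\vy):=\min\{s\ge0:\vy\in s\cX\}$ is convex and positively homogeneous, and it is $1$-Lipschitz by \eqref{eq:normal}. For $s>0$ we have $\gamma(\vy)\le s$ exactly when $\vy/s\in\cX$, so bisection evaluates $\gamma$ to any number of bits in polynomial time. By homogeneity, a subgradient $\vg$ of $\gamma$ at a point $\vp$ satisfies $\ip{\vg,\vp}=\gamma(\vp)$ and $\ip{\vg,\vz}\le\gamma(\vz)$ for all $\vz$. In particular, $\norm{\vg}\le1$.

Let $N$ be the least power of two with $N\ge75dR/\sigma$, and put
\[
  h_i:=N^{-2i},\qquad S_i(\vy):=\frac{\gamma(\vy+h_i\ve_i)-\gamma(\vy)}{h_i}.
\]
The function $S_i$ takes values in $[-1,1]$ and is $(2/h_i)$-Lipschitz.

Start from $\vp_0:=\vq$ and do the following for $i=1,\dots,d$. For $j=0,\dots,N$, let $s_j$ be an estimate of $S_i(\vp_{i-1}+jh_i\ve_i)$ with error at most $1/N$, computed only when needed. Then $s_N-s_0\le3$. Repeatedly halve the range of indices, keeping a half over which the estimates increase the least. This finds $j\in\{1,\dots,N\}$ with $s_j-s_{j-1}\le3/N$. Set $\vp_i:=\vp_{i-1}+jh_i\ve_i$ and $\tilde g_i:=s_j$, so that
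\[
  S_i(\vp_i-h_i\ve_i)\ge\tilde g_i-4/N,\qquad S_i(\vp_i)\le\tilde g_i+1/N .
\]

Let $\vp:=\vp_d$, and let $\vg$ be any subgradient of $\gamma$ at $\vp$. For $i=0,\dots,d$ we have $\norm{\vp-\vp_i}\le\sum_{l>i}Nh_l\le2h_i/N$. Replacing $\vp_i$ by $\vp$ in the last display therefore changes each left-hand side by at most $4/N$. Convexity gives $S_i(\vp-h_i\ve_i)\le g_i\le S_i(\vp)$. Hence $|g_i-\tilde g_i|\le8/N$ for each $i$, and $\norm{\vg-\tilde\vg}\le8d/N$.

Put $\theta:=25dR/N\le\sigma/3$. Every $\vz\in\cX$ satisfies $\ip{\tilde\vg,\vz}\le\gamma(\vz)+8dR/N\le1+\theta$. Using $\norm{\vp-\vq}\le2/N$, $\norm{\vq}\le2R$ and $\gamma(\vq)\ge1$,
\begin{equation}\label{eq:q}
  \ip{\tilde\vg,\vq}\ge\ip{\vg,\vp}-\frac2N-\frac{16dR}{N}\ge\gamma(\vq)-\frac{20dR}{N}\ge1-\theta .
\end{equation}
So $\vw:=\tilde\vg/\ip{\tilde\vg,\vq}$ satisfies $\ip{\vw,\vq}=1$ and $\ip{\vw,\vz}\le(1+\theta)/(1-\theta)\le1+3\theta\le1+\sigma$. The procedure evaluates $\gamma$ at $O(d\log N)$ points, each to $O(d\log N)$ bits.
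\end{proof}

\begin{remark}[Weak oracles]
A weak membership oracle in the sense of \citet{GLS} is enough. Under \eqref{eq:normal}, querying it at $(1+\xi)\vy$ with tolerance $\xi$ certifies either $\gamma(\vy)\le1$ or $\gamma(\vy)\ge1-2\xi$. For small enough $\xi$, bisection with this test still evaluates $\gamma$ to any desired accuracy. In Lemma~\ref{lem:search}, use the test with $\xi=1/(2N)$ and accept $\vy_{2D}$ without a query. Accepted points lie in $\cX$, and the rejected point $\vq$ has $\gamma(\vq)\ge1-1/N$, which still gives \eqref{eq:q}.
\end{remark}

\end{document}
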